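# Global nematic ordering in the alignment–reversal Boltzmann equation for myxobacteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of every solution of the spatially homogeneous Boltzmann equation for myxobacteria, with both alignment and reversal collisions and constant collision rate. Each solution converges either to two antipodal Dirac masses, exponentially fast, or to the uniform distribution. The first alternative holds for an open dense set of initial data. We also prove the corresponding global dichotomy for the noiseless midpoint model on the circle. For the rod-shaped collision kernel we obtain a global Lyapunov functional, nonlinear stability of the nematic states, and the decay bound of Haff's law.

## 1. The problem and the results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $U$ be its uniform probability measure. We write $f^\downarrow$ for the translate of a measure $f$ by $\pi$, $\|\cdot\|$ for the total variation norm, and $W_2$ for the quadratic Wasserstein distance.

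In the model of Hittmeir, Kanzler, Manhart and Schmeiser [HKMS], bacteria with directions $\varphi,\varphi_*$ collide at rate
$$b=|\sin(\varphi-\varphi_*)|^\gamma .$$
Here $\gamma=0$ describes "Maxwellian myxos" ($b\equiv1$), and $\gamma=1$ describes rods. If the angle between the bacteria is acute, both move to the midpoint $m$ of the short arc joining them. If it is obtuse, both reverse.

Let $\omega(\varphi,\varphi_*)$ equal $1$, $\frac12$ or $0$ according as the angle is acute, right or obtuse. The value at right angles is irrelevant for densities. For bounded Borel $\psi$, the equation is
$$
\frac d{dt}\int\psi\,df=\iint b\,\Big[\omega\,\psi(m)+(1-\omega)\,\psi(\varphi+\pi)-\psi(\varphi)\Big]\,df\,df_* .\tag{1}
$$
Its *nematic equilibria* form the set
$$\mathcal N=\{\rho\,\delta_\varphi+(1-\rho)\,\delta_{\varphi+\pi}:\ \varphi\in\mathbb T,\ 0\le\rho\le1\}.$$

### Previous results

For $\gamma=0$, [HKMS] proves exponential convergence to $\mathcal N$ for *two-group data*, meaning data carried by two opposite open arcs of length $\pi/2$. For rods, it proves convergence when only one of these arcs is occupied, so that no reversals occur. On numerical evidence, its authors conjecture that these results hold without special assumptions on the data or the kernel.

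Frouvelle, Kanzler and Schmeiser [FKS] solve the problem with reversals only, and propose combining their analysis with alignment. Kanzler and Schmeiser [KS] add angular diffusion. They prove local stability of $U$ for large diffusion and give a formal bifurcation analysis.

Alignment alone leads to the *midpoint model*, the noiseless, constant-rate case of the models in [BDG, BK]:
$$\partial_t\nu=M(\nu)-\nu .\tag{2}$$
Here $M(\nu)$ is the law of the midpoint of a shortest arc between two independent points of $\mathbb T$ with law $\nu$. Antipodal pairs choose between their two midpoints by any fixed, possibly random, Borel rule.

Degond, Frouvelle and Raoul [DFR, §3] prove that a solution of (2) starting sufficiently $W_2$-close to a Dirac mass converges to a Dirac mass at rate $e^{-t/4}$. They identify the lack of conserved quantities and of a global energy as the main difficulty. Bifurcations in the presence of noise are studied in [BK, CCDW].

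To my knowledge, no convergence theorem for general data was known for (1) or (2).

### New results

Say that a solution of (1) *orders* if, for some $f_\infty\in\mathcal N$ and $C,\lambda>0$,
$$
W_2(f(t),f_\infty)\le
\begin{cases}Ce^{-\lambda t},&\gamma=0,\\ C(1+t)^{-1},&\gamma=1.\end{cases}
$$

**Theorem 1.** Let $\gamma=0$.

1. For every initial probability measure, the solution of (1) either orders or converges weakly to $U$.
2. The data whose solutions order form an open dense set in total variation, both among probability measures and among probability densities.
3. If the datum has a nonzero absolutely continuous part and the solution does not order, then $\|f(t)-U\|\to0$ exponentially.

In particular, $\mathcal N\cup\{U\}$ is the set of all stationary probability measures, and there are no nonstationary periodic or rotating solutions. The second alternative cannot be removed: data invariant under rotation by $2\pi/n$, $n\ge3$, cannot order, and so converge to $U$. Theorem 1 therefore settles the Maxwellian case of the conjecture in [HKMS], including its necessary exceptions.

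**Theorem 2.** Every probability solution of (2) converges either to a Dirac mass, at rate $e^{-t/4}$ in $W_2$, or weakly to $U$.

**Theorem 3.** Let $\gamma\in\{0,1\}$, and let $f$ be a probability solution of (1).

1. The quantity $\|f(t)-f(t)^\downarrow\|$ is nonincreasing.
2. If $W_2(f(0),\mathcal N)$ is sufficiently small, then $f$ orders, and $\sup_tW_2(f(t),f_\infty)\le C\,W_2(f(0),\mathcal N)$.
3. Either $f$ orders or $\|f(t)-f(t)^\downarrow\|\to0$. All solutions with two-group data order.

For rods, I do not prove the full analogue of Theorem 1. The classification of the asymptotically symmetric solutions in Theorem 3(3) remains open in that case.

The proof has two main ideas. First, the odd part of $f$ solves the forward equation of a Markov process. This reduces (1) asymptotically to (2) when $\gamma=0$ (Sections 2 and 3). Second, in place of a global energy for (2), we maximize several functionals over the limit set of a trajectory. The resulting inequalities force the upper limit of the order parameter to be $0$ or $1$ (Section 4).

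## 2. The Markov structure of the odd part

In Sections 2 and 3, $\gamma\in\{0,1\}$, and $c,C$ denote positive constants.

Let $B(g,h)$ be the image of $b\omega\,g\otimes h$ under $m$, and put $R(\varphi)=\int b(1-\omega)\,df_*$. Equation (1) reads
$$\partial_tf=B(f,f)+(Rf)^\downarrow-\Big(\int b\,df_*\Big)f.\tag{3}$$
The right side is a bounded quadratic map on measures and on $L^1$. It has zero mass, and the loss rate is at most $1$. Picard iteration therefore gives a unique global probability solution. It is $C^1$ in total variation, depends continuously on the datum, and satisfies
$$f(t)\ge e^{s-t}f(s)+\int_s^te^{\tau-t}B(f(\tau),f(\tau))\,d\tau\qquad(s\le t).\tag{4}$$

Write $\mu=\frac12(f+f^\downarrow)$ and $j=\frac12(f-f^\downarrow)$.

**Lemma 4.** For $\pi$-periodic $\psi$,
$$\frac d{dt}\int\psi\,d\mu=\iint b\omega\,[\psi(m)-\psi(\varphi)]\,(d\mu\,d\mu_*+dj\,dj_*).\tag{5}$$
For every bounded Borel $\psi$, we have $\frac d{dt}\int\psi\,dj=\int L_t\psi\,dj$, where
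$$L_t\psi(\varphi)=\int b\omega\,\Big[2\big(\psi(m)-\psi(\varphi)\big)+\big(\psi(\varphi_*)-\psi(\varphi)\big)\Big]\,d\mu_* .\tag{6}$$

*Proof.* Insert $f=\mu+j$ in (1). Terms that change sign when both variables are shifted by $\pi$ integrate to zero. This gives (5).

Now suppose $\psi(\cdot+\pi)=-\psi$. Alignment contributes
$$\iint b\omega\,[2\psi(m)-\psi(\varphi)-\psi(\varphi_*)]\,dj\,d\mu_* .$$
After shifting $\varphi_*$ by $\pi$, reversal contributes
$$-2\iint b\omega\,\psi(\varphi)\,df\,df_*^\downarrow=2\iint b\omega\,[\psi(\varphi_*)-\psi(\varphi)]\,dj\,d\mu_* .$$
The sum is $\int L_t\psi\,dj$. For $\pi$-periodic $\psi$, both sides of the asserted identity for $j$ vanish. ∎

The operator $L_t$ generates a Markov jump process with total rate at most $3/2$. Its transition kernels propagate $j$ and do not increase total variation. **This proves Theorem 3(1).**

Call a measure *confined* if it is carried by $I\cup(I+\pi)$ for some closed arc $I$ of length $\pi/2$. This is the gap condition that determines connectivity of the reversal graph in [FKS].

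**Lemma 5.** If some weak limit point of $f(t)$ as $t\to\infty$ is not confined, then $\|j(t)\|\to0$.

*Proof.* Let $f(t_n)$ converge to such a point. The even part of the limit charges every open arc of length $\pi/2$. By compactness, there is $\eta>0$ such that, for all large $n$ and all $\varphi$,
$$\mu(t_n)\big((\varphi+\eta,\ \varphi+\tfrac\pi2-3\eta)\big)\ge\eta .$$
Choose an arc $I_n$ of length $\eta$ with $\mu(t_n)(I_n)\ge\eta/2\pi$.

By (4) and the last term in (6), the jump kernel from $\varphi$ dominates
$$c\,\mu(t_n)|_{(\varphi+\eta,\ \varphi+\pi/2)}$$
throughout $[t_n,t_n+1]$. The points $\varphi$ with $\overline{I_n}\subset(\varphi+\eta,\varphi+\pi/2)$ form an arc of length $\pi/2-2\eta$. Any sequence of forward steps with lengths in $(\eta,\pi/2-3\eta)$ enters this arc within $2\pi/\eta+1$ steps. One further jump reaches $I_n$.

Thus the transition kernel over $[t_n,t_n+1]$ dominates $c\,\mu(t_n)|_{I_n}$, uniformly in $n$ and in the starting point. Since $j$ has zero mass, this Doeblin bound gives
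$$\|j(t_n+1)\|\le(1-c)\|j(t_n)\|.$$
Monotonicity of $\|j\|$ finishes the proof. ∎

## 3. Stability of nematic states

Let $d\in[0,\pi/2]$ denote distance modulo $\pi$. With $d=d(\varphi,\varphi_*)$ and all integrals taken against $df\,df_*$, set
$$E=\iint d^2,\qquad F=\iint d^{2+\gamma},\qquad X=\iint\omega\,d^2,\qquad D=\iint b\omega\,d^2 .$$
Note that $c\,d^\gamma\le b\le d^\gamma$. The energy $E$ is the analogue of the one in [DFR]. Its dissipation $D$ sees only aligning pairs, so, as in [HKMS], a correction is needed. We use $X$.

Define
$$\zeta=d(m,z)^2-\tfrac12d(\varphi,z)^2-\tfrac12d(\varphi_*,z)^2+\tfrac14d(\varphi,\varphi_*)^2,\qquad Z=2\iiint b\omega\,\zeta\,df\,df_*\,df(z).$$
Reversals do not affect $d$, so $\dot E=-\frac12D+Z$.

**Lemma 6.** For a sufficiently small fixed $\varepsilon>0$, the functional $H=E-\varepsilon X$ satisfies
$$\tfrac12E\le H\le E,\qquad \dot H\le-cF+Z,\qquad 0\le Z\le C\sqrt E\,F.\tag{7}$$

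*Proof.* Dropping the alignment gain in (3) gives
$$\dot X\ge2Y-2\iiint\omega\,d(\varphi,\varphi_*)^2\,d(\varphi,z)^\gamma\,df\,df_*\,df(z),$$
where $Y=\iint R(\varphi)(1-\omega)\,d^2\,df\,df_*$. For every $\eta>0$, the triple integral is at most $\eta F+C_\eta D$. This is Young's inequality if $\gamma=1$, and is immediate if $\gamma=0$.

Let $\ell(\varphi)$ be the least radius of a closed $d$-ball about $\varphi$ with mass at least $2/3$. Any two such balls intersect, so
$$F\le C\int\ell^{2+\gamma}\,df.$$
The set $\{d(\varphi,\cdot)\ge\ell(\varphi)\}$ has mass at least $1/3$. On this set, either $\omega$ or $1-\omega$ has integral at least $1/6$. In the respective cases,
$$\int b\omega\,d^2\,df_*\ge c\,\ell(\varphi)^{2+\gamma}\qquad\text{or}\qquad R(\varphi)\int(1-\omega)\,d^2\,df_*\ge c\,\ell(\varphi)^{2+\gamma}.$$
Hence $D+Y\ge cF$, and so $\dot X\ge cF-CD$. Since $0\le X\le E$, the first two assertions follow.

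The parallelogram law gives $\zeta=0$ unless the short open arc between $\varphi$ and $\varphi_*$ contains a point perpendicular to $z$. If that point divides the arc into lengths $s,s_*$, direct computation gives $\zeta=\pi\min(s,s_*)$. The three mutual distances are then $s+s_*$, $\pi/2-s$ and $\pi/2-s_*$. Each is at least $\min(s,s_*)$, and the two largest are at least $\pi/4$. Therefore
$$0\le Z\le C\iiint d(z_1,z_2)\,\mathbf 1_{\{d(z_1,z_3)\ge\pi/4,\ d(z_2,z_3)\ge\pi/4\}}\,df^{\otimes3}.$$

By averaging and Markov's inequality, there is $z_0$ such that the set $\{d(\cdot,z_0)\ge\pi/8\}$ has mass $\kappa\le CF$. In the last integral, either $z_3$ lies in this set or both $z_1$ and $z_2$ do. Thus
$$Z\le C(\kappa\sqrt E+\kappa^2)\le C\sqrt E\,F.\qquad∎$$

**Lemma 7.** There is $\varepsilon_0>0$ such that, if $E(t_0)<\varepsilon_0$, then $f$ orders and $W_2(f(t),f_\infty)^2\le CE(t_0)$ for $t\ge t_0$.

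*Proof.* By (7), a continuity argument and Jensen's inequality, for $t\ge t_0$ we have
$$\dot H\le-cF\le-cH^{1+\gamma/2}.$$
So $E(t)\le2E(t_0)$, and $E$ decays exponentially if $\gamma=0$ and is $O(t^{-2})$ if $\gamma=1$. Also $\int_t^\infty F\le CE(t)$.

The moment $a=\int e^{2i\varphi}df$ satisfies $|\dot a|\le CD\le CF$ and $1-|a|^2\le2E$. Hence $|a(t)-e^{2i\varphi_\infty}|\le CE(t)$ for some $\varphi_\infty$, and
$$\int d(\varphi,\varphi_\infty)^2\,df\le CE(t).$$

Let $\rho(t)$ be the mass of the half-circle centred at $\varphi_\infty$. A collision between two particles with $d(\cdot,\varphi_\infty)<\pi/8$ does not change the number of particles in that half-circle. Therefore
$$|\dot\rho|\le Cf\big(d(\cdot,\varphi_\infty)\ge\pi/8\big)\le CF.$$
The last inequality holds because, for small $\varepsilon_0$, at least half the mass has $d(\cdot,\varphi_\infty)\le\pi/16$.

Thus $|\rho(t)-\rho_\infty|\le CE(t)$. For the corresponding $f_\infty\in\mathcal N$, we obtain $W_2(f(t),f_\infty)^2\le CE(t)$. ∎

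Since $E\le4W_2(f,\mathcal N)^2$, **this proves Theorem 3(2).**

**Lemma 8.** If every weak limit point of $f(t)$ is confined, then $f$ orders.

*Proof.* Take any sequence $t_n\to\infty$. Let $\Gamma_n$ be the image of
$$\int_{t_n}^{t_n+1}b\omega\,f(t)^{\otimes3}\,dt$$
under $(\varphi,\varphi_*,z)\mapsto(\varphi,\varphi_*,m,z)$. By (4), each of its four marginals is at most $e\,f(t_n+1)$.

Pass to a subsequence along which $\Gamma_n$ and $f(t_n+1)$ converge weakly. The limit of $\Gamma_n$ is carried by quadruples that lie, modulo $\pi$, in one closed arc of length $\pi/2$ and satisfy
$$d(m,\varphi)=d(m,\varphi_*)=\tfrac12d(\varphi,\varphi_*).$$
That arc is isometric to an interval. So $\zeta$, a continuous function of the quadruple, vanishes on the support of the limit.

It follows that $\int_t^{t+1}Z\to0$ as $t\to\infty$. Integrating (7) gives $T^{-1}\int_0^TF\to0$. Hence $\liminf E=0$, and Lemma 7 applies. ∎

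Collisions preserve the two-group property. Thus **Lemmas 5 and 8 prove Theorem 3(3).**

## 4. Global dynamics of the midpoint model

A *collision law* is the law of a triple $(x,y,m)\in\mathbb T^3$ in which $x,y$ are independent and identically distributed, and
$$x=m+v,\qquad y=m-v,\qquad |v|\le\pi/2 .$$
Collision laws form a weakly compact set. Put
$$a_k=\mathbb E\,e^{ikx},\qquad q_k=\mathbb E\,e^{ikm}.$$
Independence gives
$$\mathbb E[e^{ikm}\cos lv]=a_{(k+l)/2}\,a_{(k-l)/2}\qquad(k\equiv l \bmod 2).\tag{8}$$
In particular $q_{2k}=a_k^2$, an identity used in [BK, CCDW].

**Proposition 9.** Let $\Pi(t)$ be collision laws whose moments $a_k(t)$ are $C^1$ and satisfy
$$\sup_k|\dot a_k-q_k+a_k|\to0\qquad(t\to\infty).$$
Then either $\limsup_{t\to\infty}|a_1(t)|=1$, or $a_k(t)\to0$ for every $k\ne0$.

The proof occupies this section. Throughout it,
$$c=\cos v\in[0,1],\qquad w=\sin^2v,\qquad p=\cos m.$$
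All decimal bounds are rounded in the safe direction.

### 4.1 Constraints on the limit set

Let $\Omega$ be the compact set of weak limit points of $\Pi(t)$. Define
$$A_k=\max_\Omega|a_k|,\qquad r=A_1 .$$

Let $\Phi$ be a real polynomial in finitely many moments and their conjugates, or a sum $\sum\sigma_k|a_k|^2$ with $\sum|\sigma_k|<\infty$. Write $\dot\Phi$ for its derivative computed by the rule $\dot a_k=q_k-a_k$.

> **(S)** Some element of $\Omega$ maximizes $\Phi$ on $\Omega$ and satisfies $\dot\Phi=0$.

Indeed, every bounded $C^1$ function $g$ on $[0,\infty)$ admits $t_n\to\infty$ with $g(t_n)\to\limsup g$ and $g'(t_n)\to0$. This is the classical fluctuation lemma: use the mean value theorem if $g$ converges, and local maxima otherwise. Apply it to $\Phi(\Pi(t))$ and pass to a subsequence.

Taking $\Phi=|a_k|^2$ shows that, for real $\alpha$,
$$|1-\alpha|\,A_k\le\max_\Omega|q_k-\alpha a_k|.\tag{9}$$
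In particular,
$$A_{2k}\le A_k^2.\tag{10}$$

We also need one constraint involving phases:
$$|a_4-a_2^2|^2\le4r^4\,(r^4-|a_2|^2)\qquad\text{on }\Omega.\tag{11}$$
To prove it, put $\xi=a_4-a_2^2$, $u=a_1^2-a_2$ and $\Phi=|\xi|^2+4r^4(|a_2|^2-r^4)$. Then
$$\dot\xi=-\xi-2a_2u,\qquad \tfrac d{dt}|a_2|^2=|a_1|^4-|a_2|^2-|u|^2 .$$
Since $|a_1|\le r$ and $|a_2|\le r^2$ on $\Omega$, we get $\dot\Phi\le-\Phi-(|\xi|-2r^2|u|)^2$. By (S), $\max_\Omega\Phi\le0$.

In Sections 4.2 and 4.4 we use the element given by (S) for $\Phi=|a_1|^2$. After a rotation, which preserves (10) and (11), it satisfies
$$a_1=r,\qquad\mathbb E\,p=r,\qquad|a_2|\le r^2,\qquad|a_4|\le r^4.\tag{12}$$

### 4.2 The range $0.845\le r<1$ is impossible

We have
$$0\le1-c(1+w/2)=(1-c)^2(1+c/2)\le w^2.$$
Thus $p\ge pc(1+w/2)-p_-w^2$, where $p_-=\max(-p,0)$. By (8) and (12),
$$\mathbb E[pc]=r,\qquad\mathbb E[pcw]=\tfrac r4(1-\operatorname{Re}a_2)\ge\tfrac r4(1-r^2).$$
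Since $\mathbb E\,p=r$, it follows that
$$\tfrac r8(1-r^2)\le\mathbb E[p_-w^2]\le\big(\mathbb E[p_-^2w]\;\mathbb E\,w^3\big)^{1/2}.$$

Now $p_-^2\le(c-p)^2=(1-\cos x)(1-\cos y)$ and $2w=1-\cos(x-y)$. Therefore
$$2\,\mathbb E[p_-^2w]\le(1-r)^2-\big|\mathbb E[(1-\cos x)e^{ix}]\big|^2\le(1-r)^2.$$
Also, by (8),
$$32\,\mathbb E\,w^3=10-15r^2+6|a_2|^2-|a_3|^2\le10-15r^2+6r^4.$$
For $r<1$ these inequalities give
$$r^2(1+r)^2\le10-15r^2+6r^4 .$$
On $[0,1]$ the left side increases and the right side decreases. At $r=0.845$ the left side exceeds $2.43$ and the right side is below $2.35$. This excludes the stated range.

### 4.3 A polynomial approximation

The midpoint is discontinuous at antipodal pairs. We handle this by a polynomial approximation with a nonnegative polynomial error bound, in the spirit of the Beurling–Selberg–Vaaler method [V]. Define
$$J=c\Big(1+\tfrac12w+(10\sqrt2-14)w^2+(18-12\sqrt2)w^3\Big),\qquad\chi=w^2(1-2w)^2 .$$
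Then
$$0\le1-J\le\chi.\tag{13}$$
Indeed, expansion with $w=1-c^2$ gives $1-J=T(-c)V(c)$ and $\chi=T(-c)T(c)$, where
$$
\begin{aligned}
T(c)&=(1+c)^2(1+\sqrt2\,c)^2,\\
V(c)&=1+(4\sqrt2-\tfrac72)c+(6-3\sqrt2)c^2+(9-6\sqrt2)c^3 .
\end{aligned}
$$
The factor $T(-c)$ is a square, and $0\le V\le T$ coefficientwise.

In trigonometric form,
$$
\begin{aligned}
J&=\alpha_0\cos v-\alpha_1\cos3v+\alpha_2\cos5v-\alpha_3\cos7v,\\
32\chi&=7-12\cos2v+8\cos4v-4\cos6v+\cos8v,
\end{aligned}
$$
with
$$32(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(25+10\sqrt2,\ \ 1+6\sqrt2,\ \ 17-10\sqrt2,\ \ 9-6\sqrt2).$$
By (8), for $k=2n+1$,
$$\mathbb E[e^{ikm}J]=\alpha_0a_{n+1}a_n-\alpha_1a_{n+2}a_{n-1}+\alpha_2a_{n+3}a_{n-2}-\alpha_3a_{n+4}a_{n-3}.\tag{14}$$
Likewise,
$$
\begin{aligned}
32\,\mathbb E\chi&=7-12|a_1|^2+8|a_2|^2-4|a_3|^2+|a_4|^2,\\
32\,\mathbb E[e^{2im}\chi]&=7a_1^2-12a_2+8a_3\bar a_1-4a_4\bar a_2+a_5\bar a_3 .
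\end{aligned}\tag{15}
$$

### 4.4 The range $0.6\le r\le0.845$ is impossible

In this range,
$$|p|\le rp^2+\frac1{4r}=\frac r2+\frac1{4r}+\frac r2\cos2m\le0.72+\frac r2\cos2m .$$
By (13),
$$p\ge pJ-\Big(0.72+\frac r2\cos2m\Big)\chi .$$
Put $k_0=128(\alpha_0-1)$, and $k_i=128\alpha_i$ for $i=1,2,3$. Numerically,
$$k_0=28.5685\ldots,\quad k_1=37.9411\ldots,\quad k_2=11.4314\ldots,\quad k_3=2.0588\ldots$$
Taking expectations and using (12), (14) and (15), we obtain
$$
\begin{aligned}
0\ge{}&k_0r-k_1r\operatorname{Re}a_2-2.88\,\big(7-12r^2+8|a_2|^2+|a_4|^2\big)\\
&-2r\big(7r^2-12\operatorname{Re}a_2-4\operatorname{Re}(a_4\bar a_2)\big)\\
&+11.52\,|a_3|^2-\operatorname{Re}\big[\bar a_3\,(16r^2-k_2a_2+k_3a_4+2ra_5)\big].
\end{aligned}\tag{16}
$$
Complete the square in $a_3$ and use $|a_4|\le r^4$, $|a_5|\le1$. The last line is then at least
$$-\frac{|16r^2-k_2a_2|^2+(2r+k_3r^4)^2}{23.04}.$$

Set $\delta=r^2-\operatorname{Re}a_2\ge0$ and $\Delta=r^4-|a_2|^2\ge0$. Then
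$$|16r^2-k_2a_2|^2=(16-k_2)^2r^4+32k_2r^2\delta-k_2^2\Delta,$$
and (11) gives
$$\operatorname{Re}(a_4\bar a_2)\ge|a_2|^2\operatorname{Re}a_2-2r^4\sqrt\Delta\ge r^6-r^2\Delta-r^4\delta-2r^4\sqrt\Delta .$$
Substituting in (16), and using $|a_4|^2\le r^8$, we find
$$0\ge P(r)+3r^{10}+h(r)\,r^2\delta+(28.71-8r^3)\Delta-16r^5\sqrt\Delta,\tag{17}$$
where
$$
\begin{aligned}
h(r)={}&13.94/r-15.88-8r^3,\\
P(r)={}&-20.16+28.56r+34.38r^2-27.95r^3-23.95r^4\\
&-0.36r^5+8r^7-3.07r^8-3r^{10}.
\end{aligned}
$$

The function $h$ decreases, with $h(0.7)>0$ and $h(0.845)>-4.4$. Since $|a_2-r^2|=|\mathbb E(e^{ix}-r)^2|\le1-r^2$, we have
$$2r^2\delta=\Delta+|a_2-r^2|^2\le\Delta+(1-r^2)^2.$$
Moreover $28.71-8r^3-2.2\ge21.6$, and
$$21.6\,\Delta-16r^5\sqrt\Delta+3r^{10}\ge0.$$
Hence (17) implies
$$
\begin{cases}
P(r)\le0,&\text{if }0.6\le r\le0.7,\\
P(r)\le2.2(1-r^2)^2,&\text{if }0.7\le r\le0.845.
\end{cases}\tag{18}
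$$

On $[0.6,0.845]$ the function $(1-r^2)^2$ is convex. The polynomial $P$ is concave there, because
$$P''\le(68.76-167.7r)+r^2(336r^3-287.4)<0 .$$
It therefore suffices to evaluate at three points:

| $r$ | $0.6$ | $0.7$ | $0.845$ |
|---|---|---|---|
| $P(r)$ | $>0.33$ | $>1.67$ | $>0.39$ |
| $2.2(1-r^2)^2$ | not needed | $<0.58$ | $<0.18$ |

These values contradict (18).

### 4.5 If $r\le0.6$, all nonzero modes vanish

Here $A_2\le0.36$ and $A_4\le0.1296$.

**Step 1: $A_k\le0.42$ for every $k\ge2$.** By (13) and (15), on $\Omega$,
$$|q_k-\mathbb E[e^{ikm}J]|\le\mathbb E\chi\le0.252-\tfrac38|a_1|^2-\tfrac18|a_3|^2 .$$

For $k=3$, (14) gives
$$|q_3+\alpha_1a_3|\le\big(0.452|a_1|-\tfrac38|a_1|^2\big)+0.006+0.252\le0.395.$$
By (9), $A_3\le0.31$, and so $A_6\le0.0961$.

For $k=5$, we then get
$$|q_5-\alpha_2a_5|\le\big(0.441|a_3|-\tfrac18|a_3|^2\big)+\big(0.04|a_1|-\tfrac38|a_1|^2\big)+0.252\le0.378.$$
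Hence $A_5\le0.42$.

We continue by induction. For even $k\ge4$, (10) gives $A_k\le0.42^2$. For odd $k\ge7$, each product in (14) has one even and one odd index, and the first three products involve only indices below $k$. The first product has modulus at most $0.42^3$. The next two have modulus at most
$$\max(0.42\cdot0.36,\ 0.6\cdot0.42^2)=0.1512.$$
Thus
$$A_k\le0.42^3\alpha_0+0.1512(\alpha_1+\alpha_2)+\alpha_3+0.252<0.418 .$$

**Step 2: an $L^2$ bound on $\Omega$.** Fix $0<\tau<1$ and put $\beta_k=\tau^k|a_k|^2$. Let $S_o$ and $S_e$ be the sums of $\beta_k$ over positive odd and positive even $k$. Positivity of the Poisson kernel at $x-y+\pi$ gives
$$S_o\le\tfrac12+S_e.$$

At the maximizer of $S_e$ provided by (S),
$$S_e=\sum_{k\ge1}\tau^{2k}\operatorname{Re}(\bar a_{2k}a_k^2).$$
By Cauchy–Schwarz, $S_e\le\sum_{k\ge1}\beta_k^2$ there. Step 1 and (10) give:

- $\beta_1^2\le0.1764\beta_1+0.0661$ and $\beta_2^2\le0.0168$;
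- $\beta_k\le0.1764$ for odd $k\ge3$;
- $\beta_k\le0.0312$ for even $k\ge4$.

Therefore
$$S_e\le0.0829+0.1764(\tfrac12+S_e)+0.0312S_e,$$
so $\max_\Omega S_e\le0.22$. Letting $\tau\uparrow1$, we see that the law of $x$ has an $L^2$ density for every element of $\Omega$, and
$$\sum_{k\in\mathbb Z\text{ odd}}|a_k|^2\le1.44 .\tag{19}$$

In particular, $|v|<\pi/2$ almost surely. On that interval the series
$$\frac\pi4=\cos v-\frac13\cos3v+\frac15\cos5v-\cdots$$
converges boundedly. By (8), for odd $k\ge1$,
$$\frac\pi4q_k=\frac{(-1)^{(k-1)/2}}k\,a_k+\sum_{n\ne0\text{ even}}\pm\frac{a_na_{k-n}}{|2n-k|}.\tag{20}$$

**Step 3: contraction.** Put
$$\theta=\max\Big(\frac r2,\ \sup_{k\ge3}A_k\Big)\le0.42.$$
By (10), $A_n\le\theta^2$ for even $|n|\ge6$. As $n$ runs over the even integers, $|2n-k|$ takes each positive odd value once. Define
$$\Lambda_k=\Big|\frac\pi4-\frac{(-1)^{(k-1)/2}}k\Big|,\qquad s_k=\Big(\frac{\pi^2}8-\sum_{n=0,\pm2,\pm4}\frac1{(2n-k)^2}\Big)^{1/2}.$$
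Apply (9) to (20), estimating the terms with $|n|\ge6$ by Cauchy–Schwarz and (19). This gives
$$\Lambda_kA_k\le r^2\Big(\frac{A_{k-2}}{|k-4|}+\frac{A_{k+2}}{k+4}\Big)+r^4\Big(\frac{A_{k-4}}{|k-8|}+\frac{A_{k+4}}{k+8}\Big)+1.2\,s_k\theta^2.\tag{21}$$

Use $A_1\le2\theta$ and $1.2\theta\le0.504$. The right side of (21) is at most $K_k\theta$, with $K_k$ as follows. The second row uses $A_3\le0.853\theta$, which follows from the first.

| $k$ | $s_k\le$ | $K_k$ | $\Lambda_k>$ |
|---|---|---|---|
| $3$ | $0.233$ | $0.36(2+\frac17)+0.1296(\frac25+\frac1{11})+0.504s_k<0.953$ | $1.118$ |
| $5$ | $0.254$ | $0.36(0.853+\frac19)+0.1296(\frac23+\frac1{13})+0.504s_k<0.572$ | $0.585$ |
| $7,9$ | $0.484$ | $0.36(\frac13+\frac1{11})+0.1296(1+\frac1{15})+0.504s_k<0.536$ | $0.674$ |
| $\ge11$ | $1.111$ | $0.36(\frac17+\frac1{15})+0.1296(\frac13+\frac1{19})+0.504s_k<0.686$ | $0.694$ |

Thus $A_k\le0.99\theta$ for all odd $k\ge3$. The same holds for even $k\ge4$, since $A_4\le r^4\le0.432\theta$, and $A_k\le\theta^2$ for even $k\ge6$. By the definition of $\theta$, this forces $\theta=r/2$.

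Finally, use (21) with $k=1$, for which $s_1\le0.224$:
$$\Big(1-\frac\pi4\Big)r\le\Big[0.36\big(\tfrac13+\tfrac1{10}\big)+0.1296\big(\tfrac1{14}+\tfrac1{18}\big)+0.18\cdot0.224\Big]r\le0.213\,r .$$
Since $1-\pi/4>0.214$, we obtain $r=0$. Hence $\theta=0$, and $A_k=0$ for every $k\ne0$.

Sections 4.2, 4.4 and 4.5 cover all $r<1$. This proves Proposition 9. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** Solutions of (2) are $C^1$ in total variation and satisfy $\dot a_k=q_k-a_k$. By Proposition 9, either they converge weakly to $U$, or they come arbitrarily $W_2$-close to the set of Dirac masses. In the latter case, the theorem of [DFR] quoted in Section 1 applies. ∎

From now on $\gamma=0$.

**Proof of Theorem 1(1).** Suppose that $f$ does not order. Then $\|j\|\to0$ by Theorem 3, and $E\ge\varepsilon_0$ at all times by Lemma 7.

Let $\Pi(t)$ be the image of $2\omega\,\mu(2t)\otimes\mu(2t)$ under
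$$(\varphi,\varphi_*)\mapsto(2\varphi,2\varphi_*,2m).$$
Since $\omega(\varphi,\varphi_*)+\omega(\varphi,\varphi_*+\pi)=1$ and $\mu=\mu^\downarrow$, this is a collision law. Its moments are $a_k(t)=\int e^{2ik\varphi}df(2t)$. Equation (5) gives
$$\sup_k|\dot a_k-q_k+a_k|\le4\|j(2t)\|^2\to0.$$

Moreover,
$$1-|a_1|^2=\iint(1-\cos2d)\,df\,df_*\ge\frac8{\pi^2}\varepsilon_0.$$
Proposition 9 now shows that all even Fourier coefficients of $f$ with nonzero index tend to zero. The odd ones tend to zero because $\|j\|\to0$. Hence $f(t)\rightharpoonup U$. ∎

**Proof of Theorem 1(3).** Suppose $f(t)\rightharpoonup U$ and $f(0)$ is not singular. We take densities with respect to $U$. The density of $B(gU,h)$ at $\varphi$ is
$$2\int_{|\varphi-\varphi_*|<\pi/4}g(2\varphi-\varphi_*)\,dh(\varphi_*).\tag{22}$$

*A positive lower bound.* At some time $t_1$, the measure $f(t_1)$ charges every arc of length $\pi/8$. By (4), the support at any later time contains all iterated midpoints of nearby points of $\operatorname{supp}f(t_1)$. It is therefore all of $\mathbb T$.

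By (4) again, $f(t_1)\ge gU$ for some bounded, nonzero $g\ge0$. The density of $B(gU,gU)$ is continuous and nonzero. So at later times $f$ dominates a positive multiple of $\mathbf 1_IU$ for some open arc $I$.

By (22) and full support, $B(\mathbf 1_IU,f)$ has a lower semicontinuous density that is positive on the open $\pi/4$-neighbourhood of $I$. Finitely many further applications of (4) show that
$$\sigma(t):=\max\{s\ge0:f(t)\ge sU\}$$
is positive for all large $t$.

*Strong convergence.* Both $R$ and the density of $B(U,f)$ converge uniformly to $1/2$. Since $B(f-\sigma U,f-\sigma U)\ge0$ and $B(U,U)=U/2$, we have
$$B(f,f)\ge2\sigma B(U,f)-\tfrac12\sigma^2U.$$
Fix $0<\eta<1/2$. For large $t$, (3) gives
$$\partial_tf+f\ge\big((\tfrac32-\eta)\sigma-\tfrac12\sigma^2\big)U .$$
The right side increases with $\sigma\in[0,1]$. Duhamel's formula and comparison with $\dot z=(\frac12-\eta)z-\frac12z^2$ give $\liminf\sigma\ge1-2\eta$. Hence
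$$\|f-U\|\le2(1-\sigma)\to0.$$

*Hyperbolicity of $U$.* By Lemma 4, the linearization at $U$ on measures of zero mass preserves the even and odd subspaces. On these it equals $-\frac12\mathrm{Id}$ and $-\frac32\mathrm{Id}$, respectively, plus convolution with a bounded function. Such convolutions are compact, both on measures and on $L^1$. The spectrum therefore consists of $-\frac12$, $-\frac32$ and the numbers
$$
\lambda_k=\begin{cases}
\dfrac{4\sin(k\pi/4)}{\pi k}-\dfrac12,&k\ne0\text{ even},\\[2mm]
\dfrac{4\sin(k\pi/4)+\sin(k\pi/2)}{\pi k}-\dfrac32,&k\text{ odd}.
\end{cases}
$$
Here $\lambda_{\pm2}=2/\pi-1/2>0$, and the rest of the spectrum is negative.

We apply the stable manifold theorem for a hyperbolic equilibrium of a smooth vector field on a Banach space. It provides $\eta_0>0$ and a $C^1$ submersion $G$ into $\mathbb R^2$, defined on the mass-one signed measures within $2\eta_0$ of $U$, with the following property. Every forward orbit that stays within $\eta_0$ of $U$ lies in $G^{-1}(0)$ and converges to $U$ exponentially. This applies to $f$ after a sufficiently large time. ∎

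**Proof of Theorem 1(2).** A solution orders if and only if $E(t)<\varepsilon_0$ for some $t$. This is an open condition on the datum.

By parts (1) and (3), every non-ordering datum is singular or belongs to one of the closed sets
$$\mathcal W_n=\{f(0):\ \|f(t)-U\|\le\eta_0\text{ for all }t\ge n\},\qquad n\in\mathbb N.$$
The singular probability measures form a closed nowhere dense set in total variation.

Suppose $f_0$ were an interior point of $\mathcal W_n$ relative to the probability measures. Let $\mathcal S_n$ be the time-$n$ map. For every probability measure $g$, the map $G\circ\mathcal S_n$ would vanish at $f_0+s(g-f_0)$ for small $s\ge0$. The differences $g-f_0$ span all measures of zero mass, so $D(G\circ\mathcal S_n)(f_0)=0$.

This is impossible: $DG$ is onto, and $D\mathcal S_n$ is invertible because it is the solution operator of a linear differential equation with bounded coefficients.

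Each $\mathcal W_n$ is therefore nowhere dense, and Baire's theorem shows that the ordering data are dense. The same argument in $L^1$ proves the assertion for densities. ∎
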